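\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cnj}[thm]{Conjecture}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof} }{\hfill $\Box$ \end{trivlist}}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark} }{\end{trivlist}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Mass growth and categorical entropy on K3 surfaces and cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
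\maketitle

\begin{abstract}
Let $\D$ be the derived category of a twisted K3 surface or the Kuznetsov
component of a smooth cubic fourfold. Let $\sigma$ be any numerical stability
condition on $\D$ with the support property. We prove that $\sigma$ has a
mass--Hom bound, and hence that the categorical entropy of an endofunctor of
$\D$ equals its mass growth.
\end{abstract}

\section{Introduction}

Can the entropy of a functor be read off from a stability condition?

Let $\D$ be the homotopy category of a smooth and proper dg category over $\C$,
with a split generator $G$. There are two natural ways to measure an object
$E$, both depending on a real parameter $t$. The first counts morphisms:
$$\|E\|_t=\sum_i\dim\Hom(G,E[i])\,e^{-it}.$$
Dimitrov, Haiden, Katzarkov, and Kontsevich~\cite[Theorem 2.6]{dhkk} showed
that the categorical entropy of a dg endofunctor $\Phi$ is
$$h_t(\Phi)=\lim_{n\to\infty}\frac1n\log\|\Phi^nG\|_t.$$
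The second uses a Bridgeland stability condition $\sigma=(Z,\cP)$. If $E$ has
Harder--Narasimhan factors $A_j$ of phases $\phi_j$, put
$$m_{\sigma,t}(E)=\sum_j|Z(A_j)|\,e^{\phi_jt},\qquad
h_{\sigma,t}(\Phi)=\limsup_{n\to\infty}\frac1n\log m_{\sigma,t}(\Phi^nG).$$
The number $m_\sigma(E)=m_{\sigma,0}(E)$ is the mass of $E$, and
$h_{\sigma,t}(\Phi)$ is the mass growth of $\Phi$.

It was asked in~\cite[Section 4.5]{dhkk} whether the two growth rates agree.
Ikeda~\cite{ikeda} proved that $h_{\sigma,t}\leq h_t$. For the opposite
inequality one must show that an object of small mass c, as in the statement
below, has few morphisms from $G$. We write
$$\hom^*(F,E)=\sum_i\dim\Hom(F,E[i]).$$

\begin{cnj}[Halpern-Leistner and Robotis~\cite{hr}]
\label{conj}
Every stability condition $\sigma$ on $\D$ has a mass--Hom bound: for each
object $F$ there is a constant $C$ such that
$$\hom^*(F,E)\leq C\,m_\sigma(E)\qquad\mbox{for all }E\in\D.$$
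\end{cnj}

The known cases concern particular components of the space of stability
conditions. Ikeda proved $h_{\sigma,t}=h_t$ on any component which contains a
heart of finite length with finitely many simple objects (see also
Woolf~\cite{woolf}). A complex projective K3 surface has no such heart, since
its Grothendieck group is not finitely generated. For geometric stability
conditions on K3 surfaces of Picard number one, Feyzbakhsh~\cite{fey} bounded
spaces of sections by the length of a Harder--Narasimhan polygon. More recently
mass--Hom bounds were obtained in~\cite{families} for the stability conditions
constructed there on projective varieties; these include the standard ones on
an untwisted surface.

Our main result applies to every component. By a numerical stability condition
we mean one which satisfies the support property with respect to the whole
numerical Grothendieck group.

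\begin{thm}
\label{main}
Let $\D$ be either $D^b(X,\alpha)$, where $X$ is a complex projective K3
surface and $\alpha\in\mathrm{Br}X$, or the Kuznetsov component
$\mathrm{Ku}(Y)$ of a smooth cubic fourfold $Y$. Then every numerical stability
condition $\sigma$ on $\D$ has a mass--Hom bound, and
$$h_{\sigma,t}(\Phi)=h_t(\Phi)$$
for every dg endofunctor $\Phi$ and every $t\in\R$.
\end{thm}

To our knowledge this is new for twisted surfaces and for cubic fourfolds even
on the standard components of~\cite{hms,blms}, apart from those categories
which are equivalent to untwisted K3 surfaces. The components of the stability
space of a twisted K3 surface are the subject of the recent
preprint~\cite{components}. We do not need to classify them when spherical
objects are present, because of the following general result.

\begin{thm}
\label{spherical}
Let $\D$ be a proper dg-enhanced triangulated category over $\C$ with Serre
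functor $[2]$. Let $v:K(\D)\to\Lambda$ be a homomorphism to a free abelian
group of finite rank with an even symmetric form, such that
$\langle v(E),v(F)\rangle=-\chi(E,F)$. Let $\sigma$ be any stability condition
with the support property with respect to $\Lambda$. Then for every spherical
object $S$ there is a constant $C$ with $\hom^*(S,E)\leq C\,m_\sigma(E)$ for
all $E$.
\end{thm}

The categories in Theorem~\ref{main} need not contain spherical objects. In
Sections 2 and 3 we use Koszul complexes to show that if one exists then the
spherical objects generate, and that in any case it suffices to bound the
effect of autoequivalences on mass. On a twisted K3 surface a Koszul complex
only produces skyscraper sheaves, which do not generate. We therefore apply it
on a twisted Fourier--Mukai partner, whose points are sheaves of positive rank
on the original surface. Theorem~\ref{spherical} is proved in Section 4, and
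the proof of Theorem~\ref{main} is completed in Section 5.

We do not prove Conjecture~\ref{conj} for arbitrary Calabi--Yau categories of
dimension two. The last section explains what is missing.

\section{A motivating example}

The relation between mass and morphisms is easiest to see for matrix
factorizations, where the number of morphisms from a generator is the size of
a matrix. We first fix our conventions.

\subsection{Bounded autoequivalences}

All stability conditions will satisfy the support property with respect to a
fixed lattice $\Lambda$. Thus $Z$ is a linear form on $\Lambda$, and there is
a constant $c$ with $\|v(A)\|\leq c|Z(A)|$ for all semistable $A$. Every object
has finitely many stable factors, namely the Jordan--H\"older factors of its
Harder--Narasimhan factors. We write $\phi^\pm(E)$ for their largest and
smallest phases. The following facts will be used.

\begin{enumerate}
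\item[(S1)] The map $\Stab(\D)\to\Hom(\Lambda,\C)$ is a local homeomorphism.
The topology of $\Stab(\D)$ is induced by the generalized metric
$$d(\sigma,\tau)=\sup_{E\neq0}\max\Big\{|\phi^\pm_\sigma(E)-\phi^\pm_\tau(E)|,\
\Big|\log\frac{m_\sigma(E)}{m_\tau(E)}\Big|\Big\},$$
which is therefore finite on connected components
\cite[Theorem 1.2 and Proposition 8.1]{bridgeland}, \cite{bayer}.
\item[(S2)] Suppose $\sigma$ and $\tau$ have the same central charge, and there
is $c<1$ such that $\cP_\sigma(\phi)\subset\cP_\tau([\phi-c,\phi+c])$ for all
$\phi$. Then $\sigma=\tau$ \cite[Lemmas 6.1 and 6.4]{bridgeland}.
\item[(S3)] Suppose a quadratic form on $\Lambda_\R$ is non-negative on the
classes of $\sigma$-semistable objects. Then any path of central charges which
starts at $Z$, and along which the kernel is negative definite, lifts to a path
starting at $\sigma$ \cite[Proposition A.5]{bms}, \cite{bayer}.
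\item[(S4)] For an exact triangle $A\to E\to B$ we have
$m_\sigma(E)\leq m_\sigma(A)+m_\sigma(B)$ \cite[Proposition 3.3]{ikeda}.
\end{enumerate}

Define $\B(\sigma)$ to be the full subcategory of objects $F$ for which
$\hom^*(F,E)\leq C_F\,m_\sigma(E)$ for all $E$. It is enough to check this
inequality for stable $E$. The subcategory $\B(\sigma)$ is thick, and by (S1)
it depends only on the component of $\sigma$. A mass--Hom bound is the
statement $\B(\sigma)=\D$.

Call an autoequivalence $\Phi$ \emph{bounded} if
$m_\sigma(\Phi^{\pm1}E)\leq C\,m_\sigma(E)$ for some $C$ and all $E$. By (S1),
an autoequivalence which preserves the component of $\sigma$ is bounded. A
bounded autoequivalence preserves $\B(\sigma)$, because
$\hom^*(\Phi F,E)=\hom^*(F,\Phi^{-1}E)$.

\subsection{Matrix factorizations}

Let $f\in R=\C[x_1,\ldots,x_n]$ be homogeneous of degree $e\geq3$, with an
isolated singularity. Let $\mathcal M$ be the idempotent completed homotopy
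category of graded matrix factorizations of $f$. The degree shift $T=(1)$
satisfies $T^e\cong[2]$, and the Serre functor is a power of $T$ composed with
a shift. We may also allow factorizations by finitely generated modules,
provided we invert the maps whose cones are totalizations of exact complexes
(see~\cite{bfk}). The residue field $R/(x_1,\ldots,x_n)$ then defines a
non-zero object $\kappa$, and $\kappa,\ldots,\kappa(e-1)$ split generate
$\mathcal M$ (see~\cite{dyckerhoff,bfk}).

\begin{lem}
\label{mf}
A non-zero thick subcategory of $\mathcal M$ which is preserved by $T$ is equal
to $\mathcal M$. If $T$ is bounded for $\sigma$, then $\B(\sigma)=\mathcal M$.
\end{lem}

\begin{prf}
Represent $E$ by a minimal matrix factorization, of total rank $r$. Let $E'$ be
the tensor product of $E$ with the Koszul complex of $x_1,\ldots,x_n$. On the
one hand, $E'$ is an iterated extension of $\binom nj$ copies of $E(-j)[j]$ for
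$0\leq j\leq n$. On the other hand, $E'\cong E\otimes_R\C$, whose differentials
vanish by minimality. So $E'$ is a direct sum of $r$ objects of the form
$\kappa(j)[i]$. Taking $E\neq0$ in the given subcategory proves the first
statement.

By (S4) we also obtain
$$r\cdot\min_{0\leq j<e}m_\sigma(\kappa(j))\leq m_\sigma(E')
\leq\sum_{j=0}^n\binom nj m_\sigma(E(-j)).$$
If $T$ is bounded, then $r\leq C\,m_\sigma(E)$. The morphisms from $E$ to the
twists and shifts of $\kappa$ are computed by $\Hom_R(E,\C)$, so
$\sum_{j=0}^{e-1}\hom^*(E,\kappa(j))=r$. By Serre duality every $\kappa(j)$
lies in $\B(\sigma)$.
\end{prf}

\begin{rmk}
A stability condition of Gepner type in the sense of Toda~\cite{toda} is one on
which $T$ acts by a rotation. The lemma gives a mass--Hom bound for all of
these, in every degree and dimension.
\end{rmk}

If $f$ is the equation of a smooth cubic fourfold $Y$, then
$\mathcal M\cong\mathrm{Ku}(Y)$ by Orlov's theorem~\cite{orlovmf}.

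\section{Points of a twisted partner}

Let $\D=D^b(X,\alpha)$ for a projective K3 surface $X$. We denote by $\cO_x$
the simple twisted sheaf supported at $x\in X$.

\begin{lem}
\label{koszul}
Let $L$ be a very ample line bundle, $x\in X$, and $E\in\D$. There is an
iterated extension of $E$, $(E\otimes L^{-1})^{\oplus2}[1]$, and
$E\otimes L^{-2}[2]$ which has a direct sum of $\hom^*(\cO_x,E)$ shifts of
$\cO_x$ as a direct summand.
\end{lem}

\begin{prf}
Two general curves of $|L|$ through $x$ meet in a finite reduced scheme $W$.
The Koszul resolution of $\cO_W$ exhibits $E\otimes^{\mathbf L}\cO_W$ as an
iterated extension of the stated form. Its summand supported at $x$ is
$i_*\mathbf Li^*E$, where $i$ is the inclusion of $x$. A complex of vector
spaces splits, so this summand is a direct sum of $\hom^*(E,\cO_x)$ shifts of
$\cO_x$. Now apply Serre duality.
\end{prf}

Choose a rational B-field lift $B$ of $\alpha$, and let $w$ be the primitive
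integral vector on the ray spanned by $(1,B,B^2/2)$. It is an isotropic twisted
Mukai vector of positive rank. By Yoshioka~\cite[Theorems 3.19 and
4.3]{yoshioka}, for a generic polarization the moduli space $X'$ of stable
twisted sheaves with Mukai vector $w$ is a projective K3 surface, and a twisted
universal sheaf induces an equivalence
$$\Psi:D^b(X',\alpha')\stackrel{\cong}{\longrightarrow}\D$$
for some $\alpha'\in\mathrm{Br}X'$. In particular $U_y:=\Psi(\cO_y)$ has
positive rank for every $y\in X'$.

\begin{lem}
\label{thick}
A non-zero thick subcategory $\mathcal T\subset\D$ which is preserved by all
autoequivalences is equal to $\D$.
\end{lem}

\begin{prf}
The subcategory $\Psi^{-1}\mathcal T$ is preserved by tensoring with line
bundles on $X'$. Take a non-zero object in it and a point $y$ of its support.
Lemma~\ref{koszul}, applied on $X'$, shows that $\cO_y\in\Psi^{-1}\mathcal T$.
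Hence $\mathcal T$ contains $U_y\otimes L^k$ for all $k$, where $L$ is ample on
$X$. The powers of $L$ split generate $D^b(X)$ \cite[Theorem 4]{orlovgen}, so
$\mathcal T$ contains $U_y\otimes^{\mathbf L}P$ for every untwisted complex
$P$. Since $U_y$ has non-zero rank, the trace map shows that any $E\in\D$ is a
direct summand of $U_y\otimes^{\mathbf L}(U_y^\vee\otimes^{\mathbf L}E)$.
\end{prf}

\begin{lem}
\label{generic}
If $\D$ contains no spherical object, then $\B(\sigma)=\D$ for every numerical
stability condition $\sigma$.
\end{lem}

\begin{prf}
Under this hypothesis Huybrechts, Macr\`\i, and Stellari~\cite[Theorem 1]{hms}
proved that the space of locally finite numerical stability conditions has only
one component of maximal dimension. It contains $\sigma$, by the support
property. Thus every autoequivalence is bounded, and $\B(\sigma)$ is preserved
by all autoequivalences. Lemma~\ref{koszul} and (S4) give
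$$\hom^*(\cO_x,E)\,m_\sigma(\cO_x)\leq m_\sigma(E)+2m_\sigma(E\otimes L^{-1})
+m_\sigma(E\otimes L^{-2})\leq C\,m_\sigma(E).$$
So $\cO_x\in\B(\sigma)$, and Lemma~\ref{thick} applies.
\end{prf}

\section{Spherical objects}

In this section $\D$ and $\Lambda$ are as in Theorem~\ref{spherical}. If $A$
and $B$ are semistable and $\Hom(A,B[i])\neq0$, then Serre duality gives
\begin{equation}
\label{range}
0\leq\phi(B)+i-\phi(A)\leq2.
\end{equation}
A stable object $A$ has $v(A)^2=\ext^1(A,A)-2$. As the form is even, either $A$
is spherical or $v(A)^2\geq0$. Two non-isomorphic stable objects of the same
phase satisfy
\begin{equation}
\label{same}
\langle v(A),v(B)\rangle=\ext^1(A,B)\geq0.
\end{equation}

We recall a form of Mukai's lemma (see~\cite{mukai,hms}). Call an object
\emph{isotypic} if it is an iterated extension of $k\geq1$ copies of one stable
object $A$. Such an object $E$ satisfies
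\begin{equation}
\label{iso}
\ext^1(E,E)=k^2v(A)^2+2\dim\Hom(E,E).
\end{equation}

\begin{lem}
\label{mukai}
The stable factors of an object $E$ can be grouped into isotypic objects
$E_1,\ldots,E_n$, of which $E$ is an iterated extension, so that
$$\sum_i\ext^1(E_i,E_i)\leq\ext^1(E,E).$$
In particular, the stable factors of a spherical object are spherical.
\end{lem}

\begin{prf}
Let $A$ be a stable subobject, of the same phase, of the first
Harder--Narasimhan factor of $E$. Let $E_1$ be the largest subobject of that
factor which is an iterated extension of copies of $A$. The cone $Q$ of
$E_1\to E$ satisfies $\Hom(E_1,Q)=0$, and dually $\Ext^2(Q,E_1)=0$. In the
spectral sequence computing $\Ext^*(E,E)$, these two groups are the only
possible source and target of differentials involving
$\Ext^1(E_1,E_1)\oplus\Ext^1(Q,Q)$. The inequality follows by induction on the
number of stable factors, and the last statement follows from (\ref{iso}).
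\end{prf}

\subsection{Classes near a fixed phase}

Fix $\sigma=(Z,\cP)$ and write $r=\re Z$. Let $0<\eta\leq1/6$. Suppose that
$d(\sigma,\tau)<\eta$ and that $A$ is $\tau$-semistable with
$|\phi_\tau(A)|<\eta$. The $\sigma$-phases of $A$ lie in $(-2\eta,2\eta)$, so
\begin{equation}
\label{mass}
\tfrac12m_\sigma(A)\leq r(A)\leq m_\sigma(A).
\end{equation}
We can therefore normalize its class by setting $\nu(A):=v(A)/r(A)$. Let
$K_\eta\subset\Lambda_\R$ be the closure of the set of all $\nu(A)$, for all
such $\tau$ and all such $A$ which are $\tau$-stable. It is compact by the
support property. The intersection
$$K:=\bigcap_{\eta}K_\eta$$
is a compact subset of the affine space $\{Z=1\}$. The next lemma extends
(\ref{same}) to limits of stable classes. The idea is to deform $\sigma$ until
two nearly equal phases become exactly equal.

\begin{lem}
\label{crossing}
If $a\neq b$ are exposed points of $\conv K$, then $\langle a,b\rangle\geq0$.
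\end{lem}

\begin{prf}
Suppose $\langle a,b\rangle<0$. Choose a real linear form $g$ with $g(a)=1$ and
$g(b)=-1$. Choose open neighbourhoods $V_a$ and $V_b$ such that $g>1/2$ on
$V_a$, $g<-1/2$ on $V_b$, and the pairing is negative on $V_a\times V_b$. Since
$a$ is exposed, there is a linear form $p$ with $p(a)>0$ and
$K\cap\{p\geq0\}\subset V_a$. There is a similar form $q$ for $b$. By
compactness we can fix $\eta$ so that
\begin{equation}
\label{caps}
K_\eta\cap\{p\geq0\}\subset V_a,\qquad K_\eta\cap\{q\geq0\}\subset V_b.
\end{equation}

Choose $0<\delta<\eta$ so that for $|t|\leq3\delta$ the charges $Z_t=Z+itg$
lift to a path $\sigma_t$ through $\sigma$, with $d(\sigma,\sigma_t)<\eta$. Put
$$\lambda_t(A):=\frac{\im Z_t(A)}{r(A)}=\lambda_0(A)+t\,g(\nu(A)).$$
By the definition of $K$, there are objects with $p>0$ whose $\sigma$-phases
are all arbitrarily close to zero. Passing to a Harder--Narasimhan factor, we
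find a $\sigma$-semistable $A_0$ with phase in $(-\eta,\eta)$, $p(A_0)\geq0$,
and $|\lambda_0(A_0)|\leq\delta$. Similarly we find $B_0$ with $q(B_0)\geq0$.
After exchanging $a$ and $b$ and changing the sign of $g$ if necessary, we may
assume $\lambda_0(A_0)\leq\lambda_0(B_0)$. Let $R=\max\{r(A_0),r(B_0)\}$.

Let $J$ be the set of $t\in[0,3\delta]$ for which there exist
$\sigma_t$-semistable objects $A$ and $B$, with phases in $(-\eta,\eta)$, such
that $r(A),r(B)\leq R$, $p(A)\geq0$, $q(B)\geq0$, and
\begin{equation}
\label{squeeze}
-\delta+\frac t2\leq\lambda_t(A)\leq\lambda_t(B)\leq\delta-\frac t2.
\end{equation}
Then $0\in J\subset[0,2\delta]$. Note that (\ref{squeeze}) forces the phases of
$A$ and $B$ to lie in $[-\delta/\pi,\delta/\pi]$. Let $t=\sup J$. We will use
the following consequence of the support property: the phases of
$\sigma_t$-semistable objects of bounded mass form a set which is finite modulo
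$\Z$.

We first check that $t\in J$. Take $t_n\in J$ converging to $t$, with
corresponding objects $A_n$ and $B_n$. Their masses are bounded by
(\ref{mass}), so we may assume that their classes are constant. By (S1) the
difference $\phi^+_{\sigma_t}(A_n)-\phi^-_{\sigma_t}(A_n)$ tends to zero. By
the finiteness just noted it vanishes for large $n$. Thus $A_n$, and likewise
$B_n$, is $\sigma_t$-semistable for large $n$, and (\ref{squeeze}) passes to
the limit.

Let $A$ and $B$ now be objects corresponding to $t$, and suppose that
$\lambda_t(A)<\lambda_t(B)$. Take $t'>t$ close to $t$. The $\sigma_{t'}$-stable
factors of $A$ have phases close to $\phi_{\sigma_t}(A)$, so each of them has
$0<r\leq R$. Their $\sigma_t$-phases are also close to $\phi_{\sigma_t}(A)$,
and hence equal to it, by the same finiteness. Since $p$ is additive, one of
these factors $A'$ has $p(A')\geq0$. Then $\nu(A')\in V_a$ by (\ref{caps}), and
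$$\lambda_{t'}(A')=\lambda_t(A)+(t'-t)\,g(\nu(A'))\geq-\delta+\frac{t'}2.$$
In the same way $B$ has a factor $B'$ with $q(B')\geq0$ and
$\lambda_{t'}(B')\leq\delta-t'/2$. For $t'$ close enough to $t$ we still have
$\lambda_{t'}(A')\leq\lambda_{t'}(B')$. So $t'\in J$, which is impossible.

Therefore $A$ and $B$ have the same $\sigma_t$-phase. Choose
$\sigma_t$-stable factors $A'$ of $A$ and $B'$ of $B$ with $p(A')\geq0$ and
$q(B')\geq0$. Their normalized classes lie in the disjoint sets $V_a$ and
$V_b$. They are thus non-isomorphic and have negative pairing, contradicting
(\ref{same}).
\end{prf}

Write $K^+:=\{x\in K\mid x^2\geq0\}$.

\begin{lem}
\label{positive}
If $K\subset\conv K^+$, then $\langle x,y\rangle\geq0$ for all $x,y\in K$.
\end{lem}

\begin{prf}
We have $\conv K=\conv K^+$, so every exposed point of $\conv K$ lies in $K^+$.
By Lemma~\ref{crossing}, any two exposed points, equal or not, have
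non-negative pairing. A compact convex set is the closed convex hull of its
exposed points (Straszewicz's theorem), and the lemma follows by bilinearity.
\end{prf}

Call $\sigma$ \emph{very general} if $Z(u)$ and $Z(u')$ are linearly
independent over $\R$ whenever $u,u'\in\Lambda$ are linearly independent. By
(S1) every component contains such a stability condition.

\begin{lem}
\label{form}
Let $\sigma$ be very general, and let $S$ be a stable spherical object of phase
zero with $Z(S)=1$. Then there are a real linear form $\ell$ on $\Lambda$ and
$\epsilon\in(0,1/2)$ such that $\ell(S)>0$, while $\ell(A)\leq0$ for every
stable $A$ with $-\epsilon<\phi(A)<0$.
\end{lem}

\begin{prf}
The class $s=v(S)$ lies in $K$. We claim that it is the only point of $K$ with
negative square. Let $x=\lim\nu(A_n)$ be such a point, with $A_n$ stable as in
the definition of $K$. Since $\nu(A_n)^2\geq-2/r(A_n)^2$, the numbers $r(A_n)$
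are bounded. We may therefore assume that $v(A_n)=u$ is constant. Then $Z(u)$
is real, so $u$ is proportional to $s$, and $x=s$.

If $s$ belonged to $\conv K^+$, Lemma~\ref{positive} would give $s^2\geq0$.
Hence there is a linear form $\ell$ which is positive on $s$ and negative on
$K^+$. If no $\epsilon$ worked, there would be stable objects $A_n$ with
$\ell(A_n)>0$ whose phases increase strictly to zero. Their classes are
distinct, so $r(A_n)\to\infty$. Any limit point of $\nu(A_n)$ then lies in
$K^+$ and has $\ell\geq0$, a contradiction.
\end{prf}

\subsection{The proof of Theorem~\ref{spherical}}

We bound $\Hom(S,E)$ through the Harder--Narasimhan factors of the cokernel of
the evaluation map. This is close to the method of~\cite{fey}, with
Lemma~\ref{form} taking the place of an explicit wall.

Since $\B(\sigma)$ depends only on the component, we may assume that $\sigma$
is very general. By Lemma~\ref{mukai} we may assume that $S$ is stable. After
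rotating and rescaling $\sigma$, we are in the situation of Lemma~\ref{form}.
By the support property there is a constant $c$ such that $|\ell(A)|$ and
$|\chi(S,A)|$ are at most $c|Z(A)|$ for all stable $A$.

It suffices to consider a stable object $E\not\cong S$ of phase
$\phi\in[0,1)$. By (\ref{range}) and Serre duality, $\Ext^i(S,E)$ vanishes for
$i\neq0,1$. Writing $h=\dim\Hom(S,E)$, we have
$$\hom^*(S,E)=2h-\chi(S,E)\leq2h+c|Z(E)|.$$
If $\phi=0$ then $h=0$, so suppose $\phi>0$.

In the abelian category $\cP([0,1))$ all subobjects and quotients of $S$ have
$\im Z=0$, and so lie in $\cP(0)$. Thus $S$ is a simple object, and the
evaluation map is injective:
$$0\to S\otimes\Hom(S,E)\to E\to Q\to0.$$
Let $Q_j$ be the stable factors of $Q$. Their phases $\phi_j$ lie in
$[\phi,1)$, because $Q$ is a quotient of $E$. If $\phi_j>1-\epsilon$, then
Lemma~\ref{form} applied to $Q_j[-1]$ gives $\ell(Q_j)\geq0$. If
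$\phi_j\leq1-\epsilon$, then
$$\sin\pi\phi_j\geq\min\{\sin\pi\phi,\sin\pi\epsilon\}
\geq\sin\pi\phi\,\sin\pi\epsilon.$$
On the other hand
$$\sum_j|Z(Q_j)|\sin\pi\phi_j=\im Z(Q)=|Z(E)|\sin\pi\phi.$$
So the factors with $\phi_j\leq1-\epsilon$ have total mass at most
$|Z(E)|/\sin\pi\epsilon$. It follows that
$$h\,\ell(S)=\ell(E)-\sum_j\ell(Q_j)
\leq c\Big(1+\frac1{\sin\pi\epsilon}\Big)|Z(E)|.$$
As $\ell(S)>0$, this proves Theorem~\ref{spherical}.

\section{An equality of growth rates}

One case of Theorem~\ref{main} remains, that of a Kuznetsov component without
spherical objects. By Lemma~\ref{mf} we need to show that the degree shift is
bounded.

\subsection{Cubic fourfolds without roots}

Let $\D=\mathrm{Ku}(Y)$. Its Serre functor is $[2]$, and its numerical
Grothendieck group $N$ is an even lattice of signature $(2,\rho)$ containing
the positive definite lattice $A_2$ (see~\cite{at}). The degree shift $T$
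satisfies $T^3\cong[2]$ and acts on $A_2$ by a rotation of order three
(see~\cite{huycubic}). By~\cite[Theorem 29.2]{blmnps}, every primitive
$u\in N$ with $u^2\geq-2$ is the class of an object which is stable for some
stability condition. In particular a root, that is, a class of square $-2$,
gives a spherical object.

In this subsection we assume that $N$ has no roots. Every stable object then
has $v^2\geq0$, and by (\ref{same}) so does every semistable object.

\begin{lem}
\label{two}
Every $u\in N$ with $u^2=2$ is the class of an object which is stable for all
numerical stability conditions.
\end{lem}

\begin{prf}
The class $u$ is primitive, so it is the class of an object $F$ with
$\ext^1(F,F)=4$. Fix a stability condition and apply Lemma~\ref{mukai}. By
(\ref{iso}) each isotypic piece has $\ext^1\geq2$, with equality only if its
class is isotropic. So there are at most two pieces. If there were two, then
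$u=w_1+w_2$ with $w_1^2=w_2^2=0$, and $w_1-w_2$ would be a root. Thus $F$ is
isotypic, and it is stable because $u$ is primitive.
\end{prf}

\begin{lem}
\label{negative}
Let $\sigma=(Z,\cP)$ be a numerical stability condition such that
$Z:N_\R\to\C$ is surjective. Then $\ker Z$ is negative definite.
\end{lem}

\begin{prf}
We may assume $\rho>0$. The group
$\Gamma=\mathrm O(N)\cap\mathrm{SO}(N_\R)^\circ$ is a lattice in a semisimple
group without compact factors. It is therefore Zariski dense, and all of its
orbits on the set of isotropic lines of $N_\R$ are dense
\cite[Lemma 8.5]{mostow}. The orbit of a vector of square $2$ is infinite, so
its limit directions form a non-empty closed invariant set of isotropic lines.
Hence every isotropic line is a limit of lines spanned by classes of square
$2$. By Lemma~\ref{two} these are classes of $\sigma$-stable objects.

The support property now shows that $\ker Z$ contains no isotropic line, so it
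is definite. Suppose it is positive definite. Choose $0\neq k\in\ker Z$ and an
isotropic vector $a$ with $\langle a,k\rangle\neq0$, and put
$$b=a-\frac{2\langle a,k\rangle}{k^2}\,k.$$
Then $b$ is isotropic, $Z(b)=Z(a)$, and $\langle a,b\rangle<0$. After rotating
and rescaling $\sigma$ we can assume $Z(a)=1$. Shifting the stable objects
found above, we see that $a$ and $b$ lie in the set $K$ of Section 4. But
$K=K^+$, so this contradicts Lemma~\ref{positive}.
\end{prf}

The next proof compares two stability conditions by testing against objects
which are stable for both. Arguments of this kind appear
in~\cite{huyspherical,fp}.

\begin{lem}
\label{rotation}
The functor $T$ is bounded for every numerical stability condition.
\end{lem}

\begin{prf}
Boundedness depends only on the component. After a small deformation $Z$ is
surjective, so its kernel is negative definite. The space of negative definite
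$\rho$-planes in $N_\R$ is connected. By (S3) we can therefore deform $\sigma$
until $\ker Z=A_2^\perp\otimes\R$ and $Z:A_2\otimes\R\to\C$ is an isometry.
Then $Z\circ T=e^{\pm2\pi i/3}Z$, and
\begin{equation}
\label{cos}
\langle x,u\rangle=\re\big(Z(x)\overline{Z(u)}\big)
\qquad\mbox{for }x\in A_2,\ u\in N.
\end{equation}

Take $F$ as in Lemma~\ref{two} with class in $A_2$. The objects $F_j=T^jF$ are
all $\sigma$-stable. The differences $d_j=\phi(F_{j+1})-\phi(F_j)$ are all
congruent to $2/3$ modulo $2$, or all congruent to $-2/3$. Since
$\chi(F_0,F_1)=1$, there is an integer $i$ with $\Hom(F_j,F_{j+1}[i])\neq0$
for all $j$. By (\ref{range}) we have $0\leq d_j+i\leq2$, so the $d_j$ are
equal. As $F_3\cong F_0[2]$, they are equal to $2/3$. In particular
$Z\circ T=e^{2\pi i/3}Z$.

Define a stability condition $\tau$ with the same central charge $Z$ by
$$\cP_\tau(\phi)=T^{-1}\cP_\sigma(\phi+\tfrac23).$$
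The objects $F_j[k]$ are stable for both $\sigma$ and $\tau$, with the same
phases, and these phases fill a coset of $\frac13\Z$.

Let $E\in\cP_\sigma(\phi)$, and let $A\to E$ be its first
$\tau$-Harder--Narasimhan factor, of phase $\psi$. Choose $H=F_j[k]$ with
$$\tfrac12<\psi-\phi(H)\leq\tfrac56.$$
By (\ref{cos}) we have $\chi(H,A)>0$. By (\ref{range}) the only even degree in
which $\Ext^*(H,A)$ can be non-zero is zero, so $\Hom(H,A)\neq0$. If $Q$ is the
cone of $A\to E$, then the $\tau$-phases of $Q[-1]$ are less than
$\psi-1<\phi(H)$. Thus $\Hom(H,A)$ injects into $\Hom(H,E)$. This forces
$\phi(H)\leq\phi$, and so
$$\phi^+_\tau(E)\leq\phi+\tfrac56.$$
Dually, mapping the last factor of $E$ to a suitable $F_j[k]$ gives
$\phi^-_\tau(E)\geq\phi-\frac56$. By (S2) we conclude that $\tau=\sigma$. Hence
$m_\sigma(TE)=m_\sigma(E)$ for every object $E$.
\end{prf}

\subsection{The proof of Theorem~\ref{main}}

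Let $\D$ and $\sigma$ be as in the theorem. Suppose first that $\D$ contains a
spherical object. The thick subcategory generated by all spherical objects is
non-zero and preserved by all autoequivalences, so it is $\D$ by
Lemma~\ref{mf} or Lemma~\ref{thick}. It is contained in $\B(\sigma)$ by
Theorem~\ref{spherical}.

Suppose next that $\D$ contains no spherical object. For a twisted K3 surface
we apply Lemma~\ref{generic}. For a cubic fourfold the lattice $N$ has no
roots, and we apply Lemmas~\ref{rotation} and~\ref{mf}. In all cases
$\B(\sigma)=\D$, which is the mass--Hom bound.

Now fix $t$. If $A$ is semistable of phase $\phi$ and $\Hom(G,A[i])\neq0$, then
by (\ref{range})
$$\phi^-(G)\leq\phi+i\leq\phi^+(G)+2.$$
So $e^{-it}$ is at most a constant times $e^{\phi t}$. Together with the
mass--Hom bound for $G$ this gives $\|A\|_t\leq C_t\,m_{\sigma,t}(A)$. Summing
over Harder--Narasimhan factors, we find
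$$\|E\|_t\leq C_t\,m_{\sigma,t}(E)\qquad\mbox{for all }E\in\D.$$
Taking $E=\Phi^nG$ yields $h_t(\Phi)\leq h_{\sigma,t}(\Phi)$. Ikeda's
inequality completes the proof.

\begin{rmk}
The same estimate bounds the lower limit of
$\frac1n\log m_{\sigma,t}(\Phi^nG)$ from below by $h_t(\Phi)$. The upper limit
in the definition of mass growth is therefore a limit.
\end{rmk}

\section{Other Calabi--Yau categories}

Theorem~\ref{spherical} uses neither smoothness nor any hypothesis on the
signature of the Mukai form. It gives a mass--Hom bound for every stability
condition, in the sense of that theorem, on any proper Calabi--Yau category of
dimension two which is split generated by spherical objects.

For a stable object $S$ with $v(S)^2\geq0$ the proof stops at
Lemma~\ref{form}, since the class of $S$ need not be separated from the other
limits of stable classes. Sections 2 and 3 avoid this difficulty by building a
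generator out of the translates of an arbitrary non-zero object under
autoequivalences. We do not know a substitute for this step in a category with
few autoequivalences, such as the Kuznetsov component of a very general
Gushel--Mukai fourfold.

\begin{thebibliography}{99}

\bibitem{at} N. Addington and R. Thomas, {\em Hodge theory and derived
categories of cubic fourfolds}, Duke Math. J. {\bf 163} (2014).

\bibitem{bfk} M. Ballard, D. Favero, and L. Katzarkov, {\em A category of
kernels for equivariant factorizations and its implications for Hodge theory},
Publ. Math. IH\'ES {\bf 120} (2014).

\bibitem{bayer} A. Bayer, {\em A short proof of the deformation property of
Bridgeland stability conditions}, Math. Ann. {\bf 375} (2019).

\bibitem{blmnps} A. Bayer, M. Lahoz, E. Macr\`\i, H. Nuer, A. Perry, and
P. Stellari, {\em Stability conditions in families}, Publ. Math. IH\'ES
{\bf 133} (2021).

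\bibitem{blms} A. Bayer, M. Lahoz, E. Macr\`\i, and P. Stellari, {\em Stability
conditions on Kuznetsov components}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 56}
(2023).

\bibitem{bms} A. Bayer, E. Macr\`\i, and P. Stellari, {\em The space of
stability conditions on abelian threefolds, and on some Calabi--Yau
threefolds}, Invent. Math. {\bf 206} (2016).

\bibitem{bridgeland} T. Bridgeland, {\em Stability conditions on triangulated
categories}, Ann. of Math. {\bf 166} (2007).

\bibitem{components} {\em Connected components of spaces of stability
conditions on twisted K3 surfaces}, preprint, arXiv:2612.44494.

\bibitem{dhkk} G. Dimitrov, F. Haiden, L. Katzarkov, and M. Kontsevich,
{\em Dynamical systems and categories}, Contemp. Math. {\bf 621} (2014).

\bibitem{dyckerhoff} T. Dyckerhoff, {\em Compact generators in categories of
matrix factorizations}, Duke Math. J. {\bf 159} (2011).

\bibitem{fey} S. Feyzbakhsh, {\em Mukai's program (reconstructing a K3 surface
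from a curve) via wall-crossing}, J. Reine Angew. Math. {\bf 765} (2020).

\bibitem{fp} S. Feyzbakhsh and L. Pertusi, {\em Serre-invariant stability
conditions and Ulrich bundles on cubic threefolds}, \'Epijournal G\'eom.
Alg\'ebrique {\bf 7} (2023).

\bibitem{hr} D. Halpern-Leistner and A.-A. Robotis, {\em The space of augmented
stability conditions}, preprint (2025).

\bibitem{huyspherical} D. Huybrechts, {\em Stability conditions via spherical
objects}, Math. Z. {\bf 271} (2012).

\bibitem{huycubic} D. Huybrechts, {\em The K3 category of a cubic fourfold},
Compos. Math. {\bf 153} (2017).

\bibitem{hms} D. Huybrechts, E. Macr\`\i, and P. Stellari, {\em Stability
conditions for generic K3 categories}, Compos. Math. {\bf 144} (2008).

\bibitem{ikeda} A. Ikeda, {\em Mass growth of objects and categorical entropy},
Nagoya Math. J. {\bf 244} (2021).

\bibitem{families} C. Li, Z. Liu, Z. Liu, E. Macr\`\i, A. Perry, P. Stellari,
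and X. Zhao, {\em Stability conditions and moduli spaces on projective
families}, preprint (2026).

\bibitem{mostow} G. D. Mostow, {\em Strong rigidity of locally symmetric
spaces}, Ann. of Math. Studies {\bf 78}, Princeton, 1973.

\bibitem{mukai} S. Mukai, {\em On the moduli space of bundles on K3 surfaces.
I}, in Vector bundles on algebraic varieties, Tata Institute, 1987.

\bibitem{orlovmf} D. Orlov, {\em Derived categories of coherent sheaves and
triangulated categories of singularities}, Progr. Math. {\bf 270} (2009).

\bibitem{orlovgen} D. Orlov, {\em Remarks on generators and dimensions of
triangulated categories}, Mosc. Math. J. {\bf 9} (2009).

\bibitem{toda} Y. Toda, {\em Gepner type stability conditions on graded matrix
factorizations}, Algebr. Geom. {\bf 1} (2014).

\bibitem{woolf} J. Woolf, {\em Mass-growth of objects and categorical entropy},
preprint.

\bibitem{yoshioka} K. Yoshioka, {\em Moduli spaces of twisted sheaves on a
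projective variety}, Adv. Stud. Pure Math. {\bf 45} (2006).

\end{thebibliography}

\end{document}
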